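\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quotedtheorem}{Theorem}
\renewcommand{\thequotedtheorem}{\Alph{quotedtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\#\mathrm{CC}}

\title{The split-and-drift random graph without the coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

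\begin{abstract}
The split-and-drift random graph of Bienvenu, Débarre and Lambert is the
equilibrium of a Markov chain in which vertices overwrite one another and
edges decay. Its degree distribution was first obtained from a coalescent
construction and a coupling with a branching process. We derive it in a few
lines from the stationarity equation. Merging two vertices of a star leaves a
star, so the probabilities of stars obey a one-term recursion, and its
solution is the moment sequence of a beta law.

The same equation gives short proofs of the other theorems of these authors,
on the limit laws of the degree, the asymptotic regimes, the connected
components and the number of edges. One of their claims, on the dense regime,
turns out to need a stronger hypothesis. We also prove their conjecture on the
number of connected components.
\end{abstract}

\tableofcontents

\section{Introduction}

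This paper gives a direct treatment of the random graph introduced by
Bienvenu, Débarre and Lambert~\cite{BDL}. Their central result is an exact
formula for its degree distribution. To prove it, they construct the graph
from a Moran genealogy, run a vertex-marking process backward in time, compute
the law of the resulting forest, and match it with a relabeled branching
process with immigration and a spine. We know of no other proof. Here, all of
these steps are replaced by one application of the identity $\E[Lf]=0$, where
$L$ is the generator of the chain.

Applying a generator to subgraph counts is not a new idea. Hermann and
Pfaffelhuber~\cite{HP} study stars and cliques in this way in a growing
duplication model with edge deletion. Féray and Rivera-Lopez~\cite{FRL} show
that subgraph densities triangularize a chain that duplicates and deletes
vertices. The recursion that we use can also be read as a first-step analysis
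of the genealogy in~\cite{BDL}, in the spirit of moment duality in population
genetics~\cite{Eth}. Other borrowed ideas are credited where they appear. No
result of these works is used in our proofs.

\subsection{Biological context}

In~\cite{BDL}, vertices stand for populations, and an edge records that two
populations are able to interbreed. A population may split into two identical
ones, while genetic drift gradually destroys compatibility. Cliques and
connected components are then the strictest and the most lenient candidates
for the notion of species.

\subsection{Formal description of the model}

Fix $n\ge2$ and $r>0$. For a graph $G$ on $[n]=\{1,\dots,n\}$ and $i\ne j$,
let $G^{ij}$ be the result of deleting the edges at $j$ and then joining $j$ to
$i$ and to the remaining neighbors of $i$. The chain has two kinds of moves.
\begin{enumerate}
\item \textbf{Vertex duplication:} $G\to G^{ij}$ at rate $1/2$, for each
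  ordered pair $i\neq j$.
\item \textbf{Edge removal:} $G\to G-e$ at rate $r$, for each edge $e$ of $G$.
\end{enumerate}
This is the chain of~\cite{BDL} sped up by a factor $(n-1)/2$, with the same
parameter $r$. It is irreducible: copying vertex $1$ onto $2,\dots,n$ produces
the complete graph, from which removals lead to any graph. Let $G_{n,r}$ be a
graph drawn from the unique stationary law, and let $G_{1,r}$ be a single
vertex. The rates are invariant under relabeling of the vertices, so by
uniqueness the law of $G_{n,r}$ is too. We call this \emph{exchangeability}.

\subsection{Notation}

We write $D_n$ for the degree of vertex $1$ in $G_{n,r}$, $W_n$ for the number
of edges and $\cc_n$ for the number of connected components. We set
\[
  N=\binom n2,\qquad \lambda_n=\frac{N}{1+r},\qquad
  \varepsilon_n=\frac{n}{1+r}+\frac32\Big(\frac{n}{1+r}\Big)^2 .
\]
The letter $B$ denotes a $\mathrm{Beta}(2,2r)$ variable. Its density on
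$(0,1)$ is $2r(2r+1)\,x(1-x)^{2r-1}$, and its moments are
\begin{equation}\label{eqBeta}
  \E[B^k]=\prod_{l=2}^{k+1}\frac{l}{l+2r}\,,\qquad k\ge0 .
\end{equation}
In asymptotic statements, $r=r_n$ and $n\to\infty$. The symbol $o_p(u_n)$
stands for random variables whose ratio to $u_n$ tends to $0$ in probability.
Numbered statements of~\cite{BDL} refer to the arXiv version.

\subsection{Statement of results}

The main theorem is Theorem~4.1 of~\cite{BDL}, which we prove in the following
form.

\begin{restated}{thmDegree}
For all $n$ and $r$, the law of $D_n$ is the mixture
$\mathrm{Binomial}(n-1,B)$. Explicitly, for $0\le k\le n-1$,
\[
  \P(D_n=k)=\frac{2r(2r+1)}{(n+2r)(n-1+2r)}\,(k+1)
  \prod_{i=1}^k\frac{n-i}{n-i+2r-1}\,.
\]
\end{restated}

The whole proof consists of Lemma~\ref{lemMerge}, Proposition~\ref{propStars}
and Section~\ref{secExact}. The other four theorems of~\cite{BDL} are obtained
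as follows.

Theorem~\ref{thmRegimes} describes the asymptotic regimes. It agrees with
Theorem~3.10 of~\cite{BDL} except on one point. The claim made there that
$\P(D_n=n-1)\to1$ whenever $r_n\to0$ is false, and we show that the exact
condition is $r_n\log n\to0$.

Theorem~\ref{thmLimits} gives the beta, size-biased exponential and
size-biased geometric limits of the degree. The mixture representation removes
the need for Stirling's formula and for domination estimates.

Theorem~\ref{thmCC} contains the bounds of~\cite{BDL} on the number of
components. Their upper bound, of order $r\log n$, is superseded by
\[
  \E[\cc_n]\le 2r+1 .
\]
Theorem~\ref{thmConj} goes further and proves their Conjecture~5.4: in the
intermediate regime, $\cc_n$ is of order $r_n$ with probability tending to~$1$.

Finally, Theorem~\ref{thmPoisson} gives the Poisson and normal limits of the
number of edges in the sparse regime, through the bound
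\[
  d_{\mathrm{TV}}\big(W_n,\mathrm{Poisson}(\lambda_n)\big)\le\varepsilon_n .
\]
Unlike the original proof, ours needs neither a positive relation between the
edges nor the covariance of two disjoint edges.

\section{The stationarity equation}

Let $G=G_{n,r}$. Stationarity means that, for every real function $f$ of
graphs on $[n]$,
\begin{equation}\label{eqStat}
  \frac12\sum_{i\ne j}\E\big[f(G^{ij})-f(G)\big]
  \;+\;r\,\E\sum_{e\in G}\big(f(G-e)-f(G)\big)=0 .
\end{equation}

For a graph $H$ whose vertices lie in $[n]$, write $H\subset G$ if each edge of
$H$ is an edge of $G$, and put $t(H)=\P(H\subset G)$. By exchangeability,
$t(H)$ is unchanged when $H$ is relabeled. Let $H/ij$ be the graph obtained by
merging two vertices $i,j$ of $H$, discarding loops and repeated edges.

\begin{lemma}\label{lemMerge}
If $H$ has $v\geq2$ vertices and $a$ edges, then
\[
  \Big(\binom v2+ra\Big)\,t(H)=\sum_{\{i,j\}\subset V(H)}t(H/ij) .
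\]
\end{lemma}

\begin{proof}
Take $f(G)=\one\{H\subset G\}$ in~\eqref{eqStat}. The removal term equals
$-ra\,t(H)$. Next, $H\subset G^{ij}$ if and only if $H'\subset G$, where $H'$
is obtained from $H$ by renaming $j$ as $i$. (An edge $ij$ of $H$ is dropped,
because $G^{ij}$ always contains it.) If $i$ and $j$ are both vertices of $H$,
then $H'=H/ij$. Otherwise $H'$ is isomorphic to $H$ and the pair contributes
nothing. The duplication term is therefore
$\sum_{\{i,j\}\subset V(H)}\big(t(H/ij)-t(H)\big)$.
\end{proof}

The next consequence is needed only for the connected components.

\begin{corollary}\label{corRestrict}
The subgraph of $G_{n,r}$ induced by any $m$ fixed vertices is distributed, up
to relabeling, as $G_{m,r}$.
\end{corollary}

\begin{proof}
The recursion of Lemma~\ref{lemMerge} does not involve $n$, and $t(H)=1$ when
$v=1$. By induction on $v$, the number $t(H)$ does not depend on $n$. By
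inclusion--exclusion, the numbers $t(H)$ with $V(H)=[m]$ determine the law of a
random graph on $[m]$.
\end{proof}

\section{First and second moments}

\subsection{Stars and complete subgraphs}

Let $S_k$ be the star with $k$ leaves and $K_k$ the complete graph on $k$
vertices.

\begin{proposition}\label{propStars}
For $0\le k\le n-1$, we have $t(S_k)=\E[B^k]$ and $t(K_{k+1})=(1+r)^{-k}$.
\end{proposition}

\begin{proof}
Both formulas hold for $k=0$. For $k\geq1$, merging any two vertices of $S_k$,
whether two leaves or a leaf and the center, gives $S_{k-1}$. Hence
Lemma~\ref{lemMerge} reads
\[
  \Big(\binom{k+1}2+rk\Big)\,t(S_k)=\binom{k+1}2\,t(S_{k-1}),
  \quad\text{that is,}\quad
  t(S_k)=\frac{k+1}{k+1+2r}\,t(S_{k-1}),
\]
and we conclude by~\eqref{eqBeta}. Likewise, every merger turns $K_{k+1}$ into
$K_k$, so $(1+r)\,t(K_{k+1})=t(K_k)$.
\end{proof}

In particular, $t(S_1)=1/(1+r)$ and $t(S_2)\le\frac32(1+r)^{-2}$. Thus
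$\E[W_n]=\lambda_n$ and $\E[D_n]=(n-1)/(1+r)$. Since
$\E[D_n^2]=(n-1)\,t(S_1)+(n-1)(n-2)\,t(S_2)$, we also get
\begin{equation}\label{eqD2}
  \E[D_n^2]+\frac1{1+r}\le\varepsilon_n .
\end{equation}

\subsection{Number of edges}

One inequality will give both the concentration of $W_n$ and its Poisson
approximation. Its proof applies stationarity to an antiderivative of the test
function, a device we take from Röllin~\cite{Rol}. It is also close to
Barbour's generator approach to Stein's method~\cite{Bar}.

\begin{proposition}\label{propEdges}
Let $g\colon\{0,1,\dots\}\to\mathbb R$ satisfy $|g(w+1)-g(w)|\le c$ for all
$w\ge1$. Then
\[
  \big|\E[\lambda_n\, g(W_n+1)-W_n\,g(W_n)]\big|\le c\,\lambda_n\varepsilon_n .
\]
In particular, $\Var(W_n)\le\lambda_n(1+\varepsilon_n)$.
\end{proposition}

\begin{proof}
Write $W=W_n$. Let $d_i$ be the degree of $i$, and let $u_{ij}$ be the
indicator that $ij$ is \emph{not} an edge. The move $G\to G^{ij}$ changes $W$
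by $\xi_{ij}=u_{ij}+d_i-d_j$. Pairing $(i,j)$ with $(j,i)$ and using
$u_{ij}^2=u_{ij}$, we find
\[
  \frac12\sum_{i\ne j}\xi_{ij}=N-W,\qquad
  \sum_{i\ne j}\xi_{ij}(\xi_{ij}-1)=\sum_{i\ne j}(d_i-d_j)^2
  \le\sum_{i\ne j}(d_i^2+d_j^2).
\]
Let $F(w)=g(1)+\dots+g(w)$. For integers $w\geq0$ and $\xi\ge-w$, of either
sign, summing the bound on the increments of $g$ gives
\[
  \big|F(w+\xi)-F(w)-\xi\,g(w+1)\big|\le \tfrac c2\,\xi(\xi-1).
\]
So equation~\eqref{eqStat}, applied to $f=F(W)$, yields
\[
  \big|\E[(N-W)\,g(W+1)-rW g(W)]\big|
  \le\frac c4\sum_{i\ne j}\E[d_i^2+d_j^2]=cN\,\E[D_n^2].
\]
We also have $|\E[W(g(W+1)-g(W))]|\le c\lambda_n$. The two expectations on the
left add up to $(1+r)\,\E[\lambda_n g(W+1)-Wg(W)]$. Dividing by $1+r$ and
using~\eqref{eqD2} proves the inequality. For $g(w)=w$, its left-hand side is
$|\lambda_n-\Var(W)|$.
\end{proof}

\subsection{Asymptotic regimes}

The last case of the next theorem uses Theorem~\ref{thmPoisson}, whose proof
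does not depend on this subsection.

\begin{theorem}\label{thmRegimes}\leavevmode
\begin{enumerate}
\item[(i)] The probability that $G_{n,r_n}$ is complete tends to $1$ if
  $nr_n\to0$, tends to $0$ if $nr_n\to\infty$, and stays away from $0$ and $1$
  if $r_n=\Theta(1/n)$.
\item[(ii)] $\P(D_n=n-1)\to1$ if and only if $r_n\log n\to0$. If merely
  $r_n\to0$, then $D_n/n\to1$ in probability.
\item[(iii)] If $r_n/n\to\infty$, then $\P(D_n=0)\to1$.
\item[(iv)] The probability that $G_{n,r_n}$ has no edge tends to $0$ if
  $r_n/n^2\to0$, tends to $1$ if $r_n/n^2\to\infty$, and stays away from $0$
  and $1$ if $r_n=\Theta(n^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The probability in question is $t(K_n)=(1+r)^{-(n-1)}$.

(ii) We have $\P(D_n=n-1)=t(S_{n-1})=\prod_{l=2}^n(1+2r/l)^{-1}$. This lies
between $e^{-2rh_n}$ and $(1+2rh_n)^{-1}$, where $h_n=\sum_{l=2}^n1/l\sim\log n$.
The second claim follows from $\E[1-D_n/(n-1)]=r/(1+r)$.

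(iii) $\P(D_n>0)\le\E[D_n]\le n/r$.

(iv) A duplication always leaves at least one edge. Hence~\eqref{eqStat} with
$f=\one\{W_n=0\}$ gives $N\,\P(W_n=0)=r\,\P(W_n=1)\le r$, which settles the
first case. The second follows from $\P(W_n>0)\le\lambda_n$. In the third,
$\lambda_n=\Theta(1)$, and $\P(W_n=0)=e^{-\lambda_n}+o(1)$ by
Theorem~\ref{thmPoisson}.
\end{proof}

\begin{remark}
For $r_n=1/\log n$, the product in (ii) tends to $e^{-2}$, which contradicts
Theorem~3.10(ii) of~\cite{BDL}. The formula for $\P(D_n=n-1)$ given there is
correct, but its factor $\Gamma(n+1)/\Gamma(n+1+2r_n)\sim n^{-2r_n}$ need not
tend to $1$ when $r_n\to0$.
\end{remark}

\section{The degree distribution}

\begin{theorem}[degree distribution]\label{thmDegree}
For all $n$ and $r$, the law of $D_n$ is the mixture
$\mathrm{Binomial}(n-1,B)$. Explicitly, for $0\le k\le n-1$,
\begin{equation}\label{eqDegree}
  \P(D_n=k)=\frac{2r(2r+1)}{(n+2r)(n-1+2r)}\,(k+1)
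  \prod_{i=1}^k\frac{n-i}{n-i+2r-1}\,.
\end{equation}
\end{theorem}

\begin{theorem}[limit laws]\label{thmLimits}
The following limits hold in distribution.
\begin{enumerate}
\item[(i)] If $r_n\to r_*\in(0,\infty)$, then $D_n/n\to\mathrm{Beta}(2,2r_*)$.
\item[(ii)] If $r_n\to\infty$ and $r_n=o(n)$, then $r_nD_n/n$ tends to the
  size-biased exponential law with parameter $2$, whose density is $4xe^{-2x}$.
\item[(iii)] If $2r_n/n\to\rho\in(0,\infty)$, then $D_n+1$ tends to the
  size-biased geometric law with parameter $p=\rho/(1+\rho)$, which gives mass
  $kp^2(1-p)^{k-1}$ to each $k\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thmDegree}}\label{secExact}

There are $\binom{D_n}k$ sets of $k$ vertices that are all adjacent to
vertex~$1$. So, by Proposition~\ref{propStars},
$\E\binom{D_n}{k}=\binom{n-1}k\E[B^k]$, and
\[
  \E\big[z^{D_n}\big]=\sum_{k=0}^{n-1}\binom{n-1}k\E[B^k]\,(z-1)^k
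  =\E\big[(1-B+Bz)^{n-1}\big].
\]
This is the generating function of $\mathrm{Binomial}(n-1,B)$. The beta
integral now gives
\[
  \P(D_n=k)=2r(2r+1)\binom{n-1}k\,
  \frac{(k+1)!\;\Gamma(n-1-k+2r)}{\Gamma(n+1+2r)}\,,
\]
which is~\eqref{eqDegree} once the gamma functions are cancelled. \qed

\subsection{Proof of Theorem~\ref{thmLimits}}

Realize $D_n$ as $\mathrm{Binomial}(n-1,B_n)$ with
$B_n\sim\mathrm{Beta}(2,2r_n)$. In cases (i) and (ii),
\[
  \E\Big[\Big(\frac{r_nD_n}{n-1}-r_nB_n\Big)^2\Big]
  \le\frac{r_n^2\,\E[B_n]}{n-1}\le\frac{r_n}{n-1}\to0 ,
\]
so it suffices to find the limit of $B_n$ or of $r_nB_n$. In (i), the density
of $B_n$ converges pointwise to that of $\mathrm{Beta}(2,2r_*)$. In (ii), the
density of $r_nB_n$ is $(4+2/r_n)\,x\,(1-x/r_n)^{2r_n-1}$ on $(0,r_n)$, and it
converges pointwise to $4xe^{-2x}$. Scheffé's lemma concludes both cases.

For (iii), fix $k$ in~\eqref{eqDegree}. The first fraction tends to $p^2$ and
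each factor of the product tends to $1-p$. \qed

\section{Connected components in the intermediate regime}

\begin{theorem}\label{thmCC}
For all $n$ and $r$, we have $\E[\cc_n]\le2r+1$. If $1<r\le n$ and $y>0$, then
$\P(\cc_n\le r/2-y)\le2r/y^2$. Consequently, when $r_n\to\infty$ and
$r_n=o(n)$,
\[
  \frac{r_n}2+o_p(r_n)\le\cc_n\le2r_n\log n+o_p(r_n\log n).
\]
\end{theorem}

The last display is Theorem~5.1 of~\cite{BDL}. Its left half follows by taking
$y=r_n^{3/4}$. Its right half follows from Markov's inequality, which even
gives $\cc_n=o_p(r_n\log n)$.

\subsection{Lower bound}

We keep the strategy of~\cite{BDL}, which is to reduce to about $r$ vertices
and count edges. However, the reduction now comes from~\eqref{eqStat} rather
than from a forward construction of the graph.

Let $f$ be the indicator of having at least $\ell$ components. Removing an
edge cannot decrease $f$, so the duplication term of~\eqref{eqStat} is at
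most~$0$. Now $G^{ij}$ has as many components as $G-j$, because $j$ is joined
to the component of $i$ in $G-j$ and to no other. By
Corollary~\ref{corRestrict}, it follows that
\[
  \P(\cc_{n-1}\ge\ell)\le\P(\cc_n\ge\ell),
\]
with the same $r$ on both sides. It therefore suffices to treat the case
$n=\lceil r\rceil$.

In that case $r\le n\le 1+r$, so $\lambda_n\le(n-1)/2\le r/2$ and
$\varepsilon_n\le5/2$. Proposition~\ref{propEdges} gives $\Var(W_n)\le2r$.
Since
\[
  \cc_n\ge n-W_n\ge r/2-(W_n-\lambda_n),
\]
Chebyshev's inequality finishes the proof. \qed

\subsection{Upper bound}

We use the ordering argument behind the Caro--Wei bound on independent sets
(see~\cite{AS}). The smallest vertex of a component has no smaller neighbor,
so
\begin{equation}\label{eqOrder}
  \cc_n\le\sum_{m=1}^n
  \one\{m\text{ is isolated in the subgraph induced by }[m]\}.
\end{equation}
By Corollary~\ref{corRestrict} and~\eqref{eqDegree}, the $m$-th term has mean
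\begin{equation}\label{eqq}
  q_m=\frac{2r(2r+1)}{(m+2r)(m-1+2r)}\,,
  \qquad\text{and}\qquad
  \sum_{m>M}q_m=\frac{2r(2r+1)}{M+2r}
\end{equation}
for every integer $M\geq0$, by telescoping. Taking $M=0$ gives
$\E[\cc_n]\le2r+1$. \qed

\medskip

A second moment estimate turns~\eqref{eqOrder} into the following result,
which proves Conjecture~5.4 of~\cite{BDL}. Nothing else depends on it, and its
proof is given in Appendix~\ref{appConj}.

\begin{theorem}\label{thmConj}
If $r_n\to\infty$ and $r_n\le n$, then for every $\eta>0$,
\[
  \P\big((\tfrac12-\eta)\,r_n\le\cc_n\le(2+\eta)\,r_n\big)\to1 .
\]
\end{theorem}

\section{Number of edges in the sparse regime}

\begin{theorem}\label{thmPoisson}
For all $n$ and $r$,
$d_{\mathrm{TV}}(W_n,\mathrm{Poisson}(\lambda_n))\le\varepsilon_n$. If
$r_n/n\to\infty$, this distance tends to $0$ and $\lambda_n\sim n^2/(2r_n)$.
If moreover $r_n=o(n^2)$, then $\lambda_n\to\infty$ and
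$(W_n-\lambda_n)/\sqrt{\lambda_n}$ is asymptotically standard normal.
\end{theorem}

We need only the basic estimate of the Stein--Chen method
\cite[Lemma~1.1.1]{BHJ}, on which the original proof also rests.

\begin{quotedtheorem}\label{thmStein}
Let $Z\sim\mathrm{Poisson}(\lambda)$ with $\lambda>0$, and let
$A\subset\{0,1,\dots\}$. There is a function $g$ such that
\[
  \lambda\, g(w+1)-w\,g(w)=\one\{w\in A\}-\P(Z\in A)\qquad(w\ge0)
\]
and $|g(w+1)-g(w)|\le1/\lambda$ for all $w\ge1$.
\end{quotedtheorem}

\begin{proof}[Proof of Theorem~\ref{thmPoisson}]
Apply Proposition~\ref{propEdges} to this function, with $\lambda=\lambda_n$
and $c=1/\lambda_n$. We obtain $|\P(W_n\in A)-\P(Z\in A)|\le\varepsilon_n$ for
every $A$. The asymptotics of $\varepsilon_n$ and $\lambda_n$ are immediate
from their definitions. When $\lambda_n\to\infty$, the variable
$(Z-\lambda_n)/\sqrt{\lambda_n}$ is asymptotically standard normal, and the
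total variation bound transfers this limit to $W_n$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thmConj}}\label{appConj}

The lower bound is contained in Theorem~\ref{thmCC}. For the upper bound, we
first show that the proportion $Y_m$ of isolated vertices in $G_{m,r}$ is
concentrated around its mean $q_m$.

\subsection{Isolated vertices}

\begin{lemma}\label{lemIsolated}
For all $m\ge1$, $\Var(Y_m)\le 1/m+(2+\log m)/r$.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. For $m\ge2$, let $p_m$ be the probability that $1$
and $2$ are both isolated in $G=G_{m,r}$. Then
$\Var(Y_m)\le1/m+(p_m-q_m^2)^+$. Moreover $p_2=q_2=r/(1+r)$, so
$p_2-q_2^2\le1/r$.

Let $m\ge3$, and apply~\eqref{eqStat} to the indicator $f$ that $1$ and $2$ are
isolated. If $\{i,j\}$ meets $\{1,2\}$, then $f(G^{ij})=0$. Otherwise
$f(G^{ij})$ indicates that $1$ and $2$ are isolated in $G-j$, which has
probability $p_{m-1}$ by Corollary~\ref{corRestrict}. Hence
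\[
  \binom m2p_m=\binom{m-2}2p_{m-1}
  +r\,\P(\text{exactly one edge meets }\{1,2\}).
\]
On the last event, either that edge joins $1$ and $2$, or there is $w\ge3$ such
that $1$ and $2$ are both isolated in $G-w$ but not both isolated in $G$. Its
probability is thus at most $1/(1+r)+(m-2)(p_{m-1}-p_m)$, and so
\[
  \Big(\binom m2+r(m-2)\Big)p_m\le\Big(\binom{m-2}2+r(m-2)\Big)p_{m-1}+1 .
\]
Put $x=m+2r$. Multiplying by $2/(m-2)$ and using $m(m-1)\ge(m-2)(m+1)$, we get
$(x+1)\,p_m\le(x-3)\,p_{m-1}+2/(m-2)$.

On the other hand, \eqref{eqq} gives $q_m=\frac{x-2}x\,q_{m-1}$. Since
$(x-2)^2(x+1)=x^2(x-3)+4$, we have
$\frac{x-3}{x+1}\le\big(\frac{x-2}x\big)^2\le1$. Therefore
\[
  (p_m-q_m^2)^+\le(p_{m-1}-q_{m-1}^2)^++\frac1{r(m-2)}\,.
\]
Summing over $m$ gives $(p_m-q_m^2)^+\le(2+\log m)/r$.
\end{proof}

\subsection{End of the proof}

Inequality~\eqref{eqOrder} holds for every ordering of the vertices. Averaging
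it over all orderings gives
\[
  \cc_n\le\sum_{m=1}^nZ_m ,
\]
where $Z_m$ is the average, over all $m$-subsets of $[n]$, of the proportion of
isolated vertices in the induced subgraph. Each of these proportions is
distributed as $Y_m$. So $\E[Z_m]=q_m$ and, by Jensen's inequality,
$\Var(Z_m)\le\Var(Y_m)$.

Let $M=\lfloor r^{5/4}\rfloor$. We bound $\E(Z_m-q_m)^+$ by $\sqrt{\Var(Y_m)}$
when $m\le M$, and by $q_m$ when $m>M$. By Lemma~\ref{lemIsolated}
and~\eqref{eqq},
\[
  \E\,(\cc_n-2r-1)^+\le\sum_{m=1}^n\E\,(Z_m-q_m)^+
  \le2\sqrt M+M\sqrt{\frac{2+\log M}r}+\frac{2r(2r+1)}M\,.
\]
As $r\to\infty$, the right-hand side is $O(r^{3/4}\sqrt{\log r})=o(r)$,
uniformly in $n$. Markov's inequality completes the proof. \qed

\end{document}
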